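\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Escr}{\mathscr{E}}
\newcommand{\Hscr}{\mathscr{H}}
\newcommand{\Qop}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Optimal large deviations for mixing Markov chains]{Optimal large deviations estimates for mixing Markov chains and random torus translations}
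\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the best exponential large deviations estimate for Markov systems that mix, in the uniform norm, at a prescribed rate. The exponent is given by an explicit formula. Upper and lower bounds match up to absolute constants for every rate, every deviation size and every number of steps. For the rate $n^{-p}$, the exponent $\ep^{2+1/p}$ of Cai, Duarte and Klein is replaced by $\ep^{1/p}$ if $p<1/2$ and by $\ep^2/\log^2(1/\ep)$ if $p=1/2$. We also find the optimal exponent for H\"older observables of mixed random-quasiperiodic systems, for all values of the parameters.
\end{abstract}

\maketitle

\section{Introduction and statements}\label{intro}

Let $(M,K,\nu)$ be a Markov system: $M$ is a Polish space, $x\mapsto K_x$ is a weakly continuous transition kernel on $M$ and $\nu$ is a stationary probability measure. The Markov operator $\Qop\varphi(x):=\int\varphi\,dK_x$ acts on the space $L^\infty(M)$ of bounded Borel functions, which carries the uniform norm. Write $\Pp_x$ and $\Pp_\nu$ for the laws of the $K$-Markov chain $\{Z_n\}_{n\ge0}$ started from $x$ and from $\nu$, and put
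$$S_n\varphi:=\varphi(Z_0)+\cdots+\varphi(Z_{n-1}).$$

An exponential large deviations type (LDT) estimate bounds the probability that $|\frac1nS_n\varphi-\int\varphi\,d\nu|>\ep$ by a multiple of $e^{-c(\ep)n}$. We call $c(\ep)$ its exponent. For bounded independent variables, Hoeffding's inequality~\cite{Hoeffding} gives an exponent of order $\ep^2$. We look for the best exponent under the following hypothesis of A.~Cai, P.~Duarte and S.~Klein~\cite{CDK}.

\begin{definition}\label{def mixing}
A \emph{rate} is a non-increasing sequence $r=\{r_n\}_{n\ge0}$ of positive numbers that tends to zero. Let $\Escr$ be a $\Qop$-invariant Banach space that contains the constants and embeds continuously in $L^\infty(M)$. The system is \emph{strongly mixing} on $\Escr$ with rate $r$ if
$$\Big\|\Qop^n\varphi-\int\varphi\,d\nu\Big\|_\infty\le r_n\norm{\varphi}_\Escr\qquad\text{for all }\varphi\in\Escr,\ n\ge0 .$$
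The associated mixing time is $N(u):=\min\{n\ge0\colon r_n\le u\}$, $u>0$.
\end{definition}

By homogeneity it is enough to treat $\norm{\varphi}_\Escr\le1$. Deviations larger than $r_0$ are then impossible.

Theorem 1.1 of~\cite{CDK} provides, for every rate, an LDT estimate with exponent $\ep^2/(8N(\ep/4))$. For $r_n\asymp n^{-p}$ this is of order $\ep^{2+1/p}$. An earlier inequality of M.~Peligrad, S.~Utev and W.~B.~Wu~\cite[Proposition 2]{PUW} bounds the deviation probability of the stationary chain by
$$4\sqrt e\,\exp\Big(-c\,\ep^2n\Big/\Big(\sum_{k\le n}\frac{r_k}{\sqrt{k+1}}\Big)^2\Big).$$
This gives the exponent $\ep^2$ when $\sum r_k/\sqrt{k+1}<\infty$, but it is sub-exponential in $n$ otherwise. Moderate deviations under the same summability condition are studied in~\cite{DMPU}. For Hoeffding inequalities under stronger summability assumptions see~\cite{SS,Pontes}.

\medskip

The optimal exponent is built from two integrals of the mixing time. For $\rho>0$ let
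$$A(\rho):=\int_\rho^\infty\sqrt{N(u)}\,du,\qquad B(\rho):=\int_\rho^\infty N(u)\,du ,$$
and for $0<\ep<r_0$ let
\begin{equation}\label{def I}
I_r(\ep):=\sup_{0<\rho<\ep}\ \frac{(\ep-\rho)^2}{A(\rho)^2+\rho\,B(\rho)} .
\end{equation}
The integrals are finite because $N$ vanishes on $[r_0,\infty)$.

\begin{theorem}\label{upper}
Let $(M,K,\nu)$ be strongly mixing on $\Escr$ with rate $r$ and let $\norm{\varphi}_\Escr\le1$. For all $0<\ep<r_0$, $n\ge1$ and $x\in M$,
$$\Pp_x\Big\{\Big|\frac1nS_n\varphi-\int\varphi\,d\nu\Big|>\ep\Big\}\le3\,e^{-I_r(\ep)\,n/100}.$$
\end{theorem}

Only the numerical constants in this bound can be improved, whatever the rate. We have not tried to optimize them.

\begin{theorem}\label{lower}
There is an absolute constant $C$ with the following property. For every rate $r$ there are a Markov system $(M,K,\nu)$ with $M$ compact and a space $\Escr$ on which it is strongly mixing with rate $r$, such that for all $0<\ep<r_0$ and $n\ge1$ some $\varphi$ with $\norm{\varphi}_\Escr\le1$ satisfies
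$$\Pp_\nu\Big\{\frac1nS_n\varphi-\int\varphi\,d\nu>\ep\Big\}\ge C^{-1}e^{-C\,I_r(\ep)\,n}.$$
For a given $\ep$, the same $\varphi$ can be used for all $n\ge1/I_r(\ep)$.
\end{theorem}

The formula is easy to evaluate.

\begin{proposition}\label{examples}
The following hold as $\ep\to0$, with implicit constants depending on $r$.
\begin{enumerate}
\item $I_r(\ep)\asymp\ep^2$ if and only if $\sum r_k/\sqrt{k+1}<\infty$.
\item If $r_n=(n+1)^{-p}$, then
$$I_r(\ep)\asymp\begin{cases}\ep^2&\text{if }p>1/2,\\ \ep^2/\log^2(1/\ep)&\text{if }p=1/2,\\ \ep^{1/p}&\text{if }0<p<1/2.\end{cases}$$
\item If $r_n=(\log(n+e))^{-\beta}$ with $\beta>0$, then $I_r(\ep)\asymp\ep^{1/\beta}\exp(-\ep^{-1/\beta})$.
\end{enumerate}
\end{proposition}

\begin{remark}
We will see that
\begin{equation}\label{sandwich}
\frac{\ep^2}{4A(\ep/4)^2}\le I_r(\ep)\le\frac{\ep^2}{A(\ep)^2}.
\end{equation}
Since $A(u)^2\le r_0^2N(u)$, and one may take $r_0\le2$ in the normalization of~\cite{CDK}, Theorem~\ref{upper} contains the estimate of~\cite{CDK} up to an absolute factor in the exponent. For $p<1/2$ it gains a factor $\ep^{-2}$. By item (1), the summability condition obtained from~\cite{PUW} is also necessary for a rate to guarantee the exponent $\ep^2$.
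\end{remark}

\begin{remark}
The term $A^2$ in~\eqref{def I} is closely related to~\cite{PUW}. For the stationary chain, an exponent of order $\ep^2/A(c\ep)^2$ with a small $c>0$ can also be extracted from that paper, by applying its inequality to $\varphi-\Qop^k\varphi$ for a suitable $k$. For slow rates, however, replacing $\ep$ by $c\ep$ changes the order of the exponent, as item (3) shows. Theorems~\ref{upper} and~\ref{lower} involve the \emph{same} deviation size, and this is what requires the term $\rho B$. Without that term the exponent in item (3) would be $\exp(-\ep^{-1/\beta})$, and Theorem~\ref{upper} would be false.
\end{remark}

We turn to the dynamical model of~\cite{CDK}. Let $\mu$ be a probability measure on $\T^d$, let $m$ be the Haar measure and let $\sigma$ be the shift on $X:=(\T^d)^\Z$. The mixed random-quasiperiodic system is the map
$$f(\om,\theta):=(\sigma\om,\theta+\om_0)$$
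on $(X\times\T^d,\mu^\Z\times m)$. In this context $S_n\varphi:=\sum_{t=0}^{n-1}\varphi\circ f^t$. For $0<\gamma\le1$ and $\tau>0$, the mixing Diophantine condition $\mu\in{\rm DC}(\gamma,\tau)$ means that
$$|\hat\mu(k)|\le1-\gamma|k|^{-\tau}\qquad\text{for all }k\in\Z^d\setminus\{0\}.$$
Give $X$ the distance $2^{-\min\{|i|\colon\om_i\ne\om_i'\}}$. For $0<\alpha\le1$ let $\Hscr_\alpha$ be the space of Borel functions on $X\times\T^d$ that are $\alpha$-H\"older in each variable, uniformly in the other. The norm $\norm{\varphi}_\alpha$ is the sum of $\norm{\varphi}_\infty$ and the two H\"older constants.

For such observables, \cite[Theorem 1.4]{CDK} gives the exponent $\ep^{2+2\tau/\alpha+\iota}$ for any $\iota>0$. The optimal one is
$$J(\ep):=\begin{cases}\ep^2&\text{if }\tau<2\alpha\text{ or }(\alpha,\tau)=(1,2),\\ \ep^2/\log(1/\ep)&\text{if }\tau=2\alpha<2,\\ \ep^{\tau/\alpha}&\text{if }\tau>2\alpha.\end{cases}$$

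\begin{theorem}\label{torus}
There are $c,C>0$, depending only on $d,\alpha,\gamma,\tau$, such that the following hold.
\begin{enumerate}
\item If $\mu\in{\rm DC}(\gamma,\tau)$, $\norm{\varphi}_\alpha\le1$, $0<\ep\le1/2$ and $n\ge1$, then
$$\mu^\Z\times m\,\Big\{\Big|\frac1nS_n\varphi-\int\varphi\,d(\mu^\Z\times m)\Big|>\ep\Big\}\le Ce^{-cJ(\ep)n}.$$
For each fixed $\theta$, the $\mu^\Z$-measure of the same event is at most $C\ep^{-d/\alpha}e^{-cJ(\ep)n}$.
\item There is $\mu\in{\rm DC}(\gamma,\tau)$ such that for every $0<\ep\le c$ some $\varphi=\varphi(\theta)$ with zero mean and $\norm{\varphi}_\alpha\le1$ satisfies
$$\liminf_{n\to\infty}\frac1n\log\mu^\Z\times m\,\{S_n\varphi>n\ep\}\ge-CJ(\ep).$$
\end{enumerate}
\end{theorem}

At the critical value $\tau=2\alpha$ there is at most one logarithm, against two in Proposition~\ref{examples}. Accordingly, we prove Theorem~\ref{torus} from the group structure and not from a mixing rate.

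\medskip

Section~\ref{sec upper} contains the proofs of Proposition~\ref{examples} and Theorem~\ref{upper}. The examples for Theorem~\ref{lower} are constructed in Section~\ref{sec lower}, and Theorem~\ref{torus} is proved in Section~\ref{sec torus}. Sums over $t<n$ always start at $t=0$.

\section{Large deviations for Markov processes}\label{sec upper}

\subsection{The exponent}
Put $V(\rho):=A(\rho)^2+\rho B(\rho)$. Since $N(u)=\#\{k\ge0\colon r_k>u\}$,
\begin{equation}\label{series}
A(\rho)=\sum_{k\ge0}(r_k-\rho)_+(\sqrt{k+1}-\sqrt k),\qquad B(\rho)=\sum_{k\ge0}(r_k-\rho)_+ .
\end{equation}

\begin{lemma}\label{V}
The function $V$ is non-increasing. For all $\rho>0$,
$$V(\rho)\le A(\rho/2)^2\qquad\text{and}\qquad\rho B(2\rho)\le A(\rho)^2/4 .$$
\end{lemma}

\begin{proof}
As $N$ is non-increasing, we have $B(\rho)\le\sqrt{N(\rho)}\,A(\rho)$ and $\rho\sqrt{N(\rho)}\le2(A(\rho/2)-A(\rho))$. The function $V$ is locally Lipschitz, and the first inequality gives $V'=-2\sqrt N A+B-\rho N\le0$ a.e. The two inequalities together give
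$$\rho B(\rho)\le2A(\rho)\big(A(\rho/2)-A(\rho)\big).$$
The right side is at most $A(\rho/2)^2-A(\rho)^2$, which proves the first bound. It is also at most $A(\rho/2)^2/2$, and replacing $\rho$ by $2\rho$ proves the second.
\end{proof}

\begin{proof}[Proof of~\eqref{sandwich} and of Proposition~\ref{examples}]
The left inequality in~\eqref{sandwich} follows from Lemma~\ref{V} with $\rho=\ep/2$. The right one holds because $V(\rho)\ge A(\ep)^2$ for $\rho<\ep$.

Item (1) follows from~\eqref{sandwich} and~\eqref{series}. In item (2) we have $N(u)\asymp u^{-1/p}$ on $(0,1)$. Hence $A(\ep)\asymp\int_\ep^1u^{-1/(2p)}du$, and~\eqref{sandwich} applies again.

In item (3) we have $N(u)\asymp\exp(u^{-1/\beta})$ on $(0,1)$. For $\rho=y^{-\beta}\le1/2$ this gives $A(\rho)^2\asymp y^{-2\beta-2}e^y$ and $\rho B(\rho)\asymp y^{-2\beta-1}e^y$. Writing $\ep=x^{-\beta}$ and $y=x+z$, we obtain
$$I_r(\ep)\asymp\sup_{z>0}\big((1+z/x)^\beta-1\big)^2(x+z)\,e^{-x-z}\asymp x^{-1}e^{-x},$$
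as claimed.
\end{proof}

\subsection{Two bounds on exponential moments}
A random variable $Y$ is \emph{$s$-subgaussian} if $\EE e^{\la Y}\le e^{\la^2s^2/2}$ for all $\la\in\R$. By H\"older's inequality, a sum of $s_i$-subgaussian variables is $\sum s_i$-subgaussian, however they depend on each other. Fatou's lemma extends this to convergent series.

The first lemma uses the splitting into arithmetic progressions found in~\cite{Hoeffding} and~\cite{CDK}.

\begin{lemma}\label{blocks}
Let $\{\G_t\}_{t\in\Z}$ be a filtration, let $Y_t$ be $\G_t$-measurable with $|Y_t|\le b$, and let $k\ge1$. Then $\sum_{t<n}\big(Y_t-\EE(Y_t\mid\G_{t-k})\big)$ is $b\sqrt{kn}$-subgaussian.
\end{lemma}

\begin{proof}
Let $n_i$ be the number of $t<n$ with $t\equiv i$ mod $k$. The corresponding terms are martingale differences, and each lies conditionally in an interval of length $2b$. By Hoeffding's lemma their sum is $b\sqrt{n_i}$-subgaussian. Finally, $\sum_i\sqrt{n_i}\le\sqrt{kn}$.
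\end{proof}

The second lemma needs only one-sided bounds on conditional expectations. Its proof uses the time-ordered moment expansion familiar from Kac's formula and Khasminskii's lemma.

\begin{lemma}\label{onesided}
Let $Y_t\ge0$ be adapted to $\{\G_t\}_{t\ge0}$. Assume that
$$\EE(Y_t\mid\G_i)\le a+s_{t-i}\qquad\text{for }0\le i\le t,$$
where $a\ge0$, $s_0\ge s_1\ge\cdots\ge0$ and $s:=\sum_ks_k<\infty$. If $\la\ge0$ and $\la s<1$, then for all $n\ge0$,
$$\EE\exp\Big(\la\sum_{t<n}(Y_t-a)\Big)\le\frac1{1-\la s}\exp\Big(\frac{\la^2a\,s\,n}{1-\la s}\Big).$$
\end{lemma}

\begin{proof}
Since $\sum_{t<n}Y_t=\int_0^nY_{\lfloor u\rfloor}du$,
$$\frac1{l!}\,\EE\Big(\sum_{t<n}Y_t\Big)^l=\int_{0<u_1<\cdots<u_l<n}\EE\prod_{i=1}^lY_{\lfloor u_i\rfloor}\,du .$$
Put $u_0=0$ and $v_i=u_i-u_{i-1}$, so that $\lfloor u_i\rfloor-\lfloor u_{i-1}\rfloor\ge\lfloor v_i\rfloor$. The factors are non-negative. Conditioning successively, starting from the last one, therefore bounds the integrand by $\prod_i(a+s_{\lfloor v_i\rfloor})$.

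Expand this product and consider a term with $j$ factors equal to $a$. The corresponding $j$ variables $v_i$ have sum less than $n$, so they range in a set of volume $n^j/j!$. Each remaining variable contributes at most $\int_0^\infty s_{\lfloor v\rfloor}dv=s$. Hence
\begin{align*}
\EE\exp\Big(\la\sum_{t<n}Y_t\Big)&\le\sum_{j\ge0}\frac{(\la an)^j}{j!}\sum_{l\ge j}\binom lj(\la s)^{l-j}\\
&=\frac1{1-\la s}\exp\Big(\frac{\la an}{1-\la s}\Big).
\end{align*}
It remains to multiply by $e^{-\la an}$.
\end{proof}

\subsection{The upper bound}
The next statement requires neither the Markov property nor stationarity. Theorem~\ref{upper} is the case $X_t=\varphi(Z_t)-\int\varphi\,d\nu$ under $\Pp_x$, with the natural filtration.

\begin{theorem}\label{adapted}
Let $r$ be a rate. Let $X_t$ be adapted to $\{\F_t\}_{t\ge0}$, with $|\EE(X_t\mid\F_i)|\le r_{t-i}$ a.s. for $0\le i\le t$. Then for $0<\ep<r_0$ and $n\ge1$,
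$$\Pp\Big\{\Big|\sum_{t<n}X_t\Big|>n\ep\Big\}\le3\,e^{-I_r(\ep)n/100}.$$
\end{theorem}

\begin{proof}
Write $\EE_i:=\EE(\,\cdot\mid\F_{\max(i,0)})$. Fix $\rho\in[\ep/5,\ep)$, put $\delta:=\ep-\rho$, and let $A,B,V$ denote the values of these functions at $\rho$. For $j\ge1$ let $k_j:=N(2^j\rho)$. This sequence is non-increasing and eventually zero. Decompose $\sum_{t<n}X_t-n\rho=U+R$, where
$$U:=\sum_{t<n}(X_t-\EE_{t-k_1}X_t),\qquad R:=\sum_{t<n}(\EE_{t-k_1}X_t-\rho).$$

\emph{The term $U$.} We have $U=\sum_{j\ge1}U_j$ with
$$U_j:=\sum_{t<n}(\EE_{t-k_{j+1}}X_t-\EE_{t-k_j}X_t).$$
The terms with $t\le k_{j+1}$ vanish. For the others, $|\EE_{t-k_{j+1}}X_t|\le2^{j+1}\rho$. If $k_j=k_{j+1}$ then $U_j=0$. Otherwise Lemma~\ref{blocks}, with lag $k_j-k_{j+1}$, shows that $U_j$ is $2^{j+1}\rho\sqrt{k_jn}$-subgaussian. Since
$$\sum_{j\ge1}2^{j+1}\rho\sqrt{k_j}\le4\sum_{j\ge1}\int_{2^{j-1}\rho}^{2^j\rho}\sqrt{N(u)}\,du=4A,$$
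we obtain $\EE e^{\la U}\le e^{8\la^2A^2n}$.

\emph{The term $R$.} Let $Y_t:=\EE_tX_{t+k_1}+2\rho\ge0$. These variables satisfy the hypothesis of Lemma~\ref{onesided} with $a=3\rho$ and $s_k=(r_{k_1+k}-\rho)_+$. By~\eqref{series},
$$B=s+s',\qquad\text{where }s':=\sum_{k<k_1}(r_k-\rho)_+ .$$
The terms of $R$ with $t<k_1$ add up to at most $s'$. The others add up to $\sum_{t<(n-k_1)_+}(Y_t-3\rho)$. So for $0\le\la B\le1/4$,
$$\EE e^{\la R}\le\frac{e^{\la s'}}{1-\la s}\exp\Big(\frac{3\la^2\rho\,s\,n}{1-\la s}\Big)\le\frac43\,e^{4\la^2\rho Bn}.$$
Here we used $e^{-\la s'}(1-\la s)\ge(1-\la s')(1-\la s)\ge1-\la B$.

\emph{Conclusion.} Take $\la:=\delta/(16V)$. Then $\la B\le\delta/(16\rho)\le1/4$. By the Markov and Cauchy--Schwarz inequalities,
\begin{align*}
\Pp\{U+R>n\delta\}&\le e^{-\la\delta n/2}\big(\EE e^{\la U}\,\EE e^{\la R}\big)^{1/2}\\
&\le\sqrt{4/3}\;e^{-\la\delta n/2+4\la^2Vn}=\sqrt{4/3}\;e^{-\delta^2n/(64V)}.
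\end{align*}
As $V$ is non-increasing, the quotient in~\eqref{def I} at any $\rho<\ep/5$ is at most $25/16$ times its value at $\ep/5$. Optimizing over $\rho\in[\ep/5,\ep)$ thus bounds the upper tail by $\sqrt{4/3}\,e^{-I_r(\ep)n/100}$. The same argument applies to $-X_t$, and $2\sqrt{4/3}<3$.
\end{proof}

\section{Extremal Markov systems}\label{sec lower}

\subsection{The system}
Let $\{x_i\}_{i\in\Z}$ be independent and uniform on $[0,1]$. Then $Z_t:=(\ldots,x_{t-1},x_t)$ is a stationary Markov chain on the compact space $M$ of one-sided sequences in $[0,1]$. Its kernel, which appends a new uniform coordinate, is weakly continuous, and $\nu$ is the product Lebesgue measure. Given a rate $r$, let $\Escr$ consist of the $\varphi\in L^\infty(M)$ for which
$$\norm{\varphi}_\Escr:=\Big|\int\varphi\,d\nu\Big|+\sup_{k\ge0}\frac1{r_k}\Big\|\Qop^k\varphi-\int\varphi\,d\nu\Big\|_\infty<\infty .$$
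This is a Banach space containing the constants, with $\norm{\Qop\varphi}_\Escr\le\norm{\varphi}_\Escr$ and $\norm{\varphi}_\infty\le\max(1,r_0)\norm{\varphi}_\Escr$. The system is strongly mixing on $\Escr$ with rate $r$.

We describe an observable by the stationary process $X_t=\varphi(Z_t)$. In this section $\EE_t$ denotes integration over the coordinates $x_i$ with $i>t$. Then $\varphi$ has zero mean and $\norm{\varphi}_\Escr\le1$ provided that, everywhere,
\begin{equation}\label{admissible}
|\EE_{t-k}X_t|\le r_k\qquad\text{for all }k\ge0 .
\end{equation}
Any finite family of independent two-valued variables can be realized as a function of one uniform variable. The variables $\xi_i,\beta_i,\beta_i',\zeta_{j,i}$ used below are realized in this way as functions of $x_i$, and they are all independent. The $\xi_i$ are symmetric signs.

\subsection{Auxiliary results}
We use Harris' inequality~\cite{Harris}: events that are increasing in a family of independent two-valued variables are positively correlated. We also need a variant of the Paley--Zygmund inequality.

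\begin{lemma}\label{PZ}
Let $W,T$ be random variables and let $a,b>0$. If $\EE W=0$, $\norm{W}_2\le a$, $\norm{T}_4\le b$ and $\EE(WT)\ge ab/6$, then
$$\Pp\{W>a/144\}\ge e^{-10}.$$
\end{lemma}

\begin{proof}
H\"older's inequality gives $ab/6\le\norm{W}_1^{1/2}\norm{W}_2^{1/2}\norm{T}_4$, so $\norm{W}_1\ge a/36$. Since $\EE W=0$,
$$\frac a{72}\le\EE W_+\le\frac a{144}+a\,\Pp\{W>a/144\}^{1/2}.$$
Finally, $144^{-2}>e^{-10}$.
\end{proof}

Multiplying by the following process will damp conditional expectations at a small cost in probability.

\begin{lemma}\label{damping}
Let $\ell\ge1$ be an integer. Let $\beta_i,\beta_i'\in\{0,1\}$ have mean $e^{-1/\ell}$ and put
$$\eta_t:=\prod_{t-\ell<i\le t}\beta_i-\prod_{t-\ell<i\le t}\beta_i' .$$
Then $|\EE_{t-k}\eta_t|\le e^{-k/\ell}$ for $0\le k<\ell$, and $\EE_{t-k}\eta_t=0$ for $k\ge\ell$. Moreover, $\Pp\{\eta_0=\cdots=\eta_{n-1}=1\}\ge e^{-6n/\ell}$ for $n\ge\ell$.
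\end{lemma}

\begin{proof}
Applied to either product, $\EE_{t-k}$ gives $0$ or $e^{-k/\ell}$ when $k<\ell$, and $e^{-1}$ when $k\ge\ell$. This proves the first two claims.

There are at most $2n$ integers in $(-\ell,n)$. So $\beta_i=1$ at all of them with probability at least $e^{-2n/\ell}$. Partition $\Z$ into blocks of $\lceil\ell/2\rceil$ consecutive integers. Any $\ell$ consecutive integers contain a block, and at most $4n/\ell$ blocks lie in $(-\ell,n)$. Each block contains a zero of $\beta'$ with probability at least $1-e^{-1/2}>e^{-1}$. If this happens for all blocks in $(-\ell,n)$, the second product vanishes for $0\le t<n$. The last claim follows by independence.
\end{proof}

\subsection{The construction}
The two terms of $V$ correspond to two processes. The term $A^2$ comes from a sum of majority functions at all scales. The term $\rho B$ comes from a discrete form of Mandelbrot's random cutouts~\cite{Mandelbrot}.

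\begin{proposition}\label{construction}
Let $0<\ep<r_0$ and let $\ell\ge1$ be an integer with $\ell\,I_r(\ep)\le10^{-5}$. There is $\varphi$ with zero mean and $\norm{\varphi}_\Escr\le1$ such that
$$\Pp_\nu\{S_n\varphi>n\ep\}\ge e^{-16n/\ell}\qquad\text{for all }n\ge\ell .$$
\end{proposition}

\begin{proof}
Let $h$ minimize $r_ke^{k/\ell}$ over $0\le k<\ell$. Put $\rho:=r_h$ and $\bar\rho:=\rho e^{h/\ell}$. We will construct a stationary process $G_t$, which is a non-decreasing function of the variables $\xi_i,\zeta_{j,i}$ with $i\le t$, such that
\begin{align}
&|\EE_{t-k}G_t|\le\max(r_k,\bar\rho)&&\text{for }k\ge0,\label{G1}\\
&\Pp\Big\{\sum_{t<n}G_t>n\ep\Big\}\ge e^{-10}&&\text{for }\ell\le n<2\ell.\label{G2}
\end{align}

Assume this is done and set $X_t:=\eta_tG_t$. By independence, $\EE_{t-k}X_t=\EE_{t-k}\eta_t\cdot\EE_{t-k}G_t$. The choice of $h$ gives $e^{-k/\ell}\bar\rho\le r_k$ for $k<\ell$. So~\eqref{admissible} follows from~\eqref{G1} and Lemma~\ref{damping}. For $n\ge\ell$, split $[0,n)$ into $\lfloor n/\ell\rfloor$ intervals with integer lengths in $[\ell,2\ell)$. By~\eqref{G2} and Harris' inequality, $\sum_{t<n}G_t>n\ep$ with probability at least $e^{-10n/\ell}$. This event is independent of $\eta$, so Lemma~\ref{damping} gives the proposition.

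If $\bar\rho>\ep$, the constant process $G_t=\bar\rho$ satisfies~\eqref{G1} and~\eqref{G2}. Assume from now on that $\bar\rho\le\ep$. Then $h\ge1$, because $r_0>\ep$, and
\begin{equation}\label{h small}
\delta:=\ep-\rho\ge\rho(e^{h/\ell}-1)\ge\rho h/\ell>0 .
\end{equation}
Put $B_*:=B(\rho)-B(2\rho)$ and $V_*:=\max\{A(\rho)^2,\rho B_*\}$. Lemma~\ref{V} gives $V(\rho)\le\frac94V_*$. On the other hand, $V(\rho)\ge\delta^2/I_r(\ep)\ge10^5\ell\delta^2$. Hence
\begin{equation}\label{V large}
V_*\ge144^2\,\ell\,\delta^2 .
\end{equation}

For $\ell\le n<2\ell$ we will apply Lemma~\ref{PZ} to
$$W:=\sum_{t<n}(G_t-\rho)\qquad\text{with}\qquad a:=\sqrt{2nV_*}\,.$$
By~\eqref{V large} we have $a/144\ge n\delta$, so this will prove~\eqref{G2}. The sums defining $T$ below run over the at most $2n$ integers $i\in(-\ell,n)$.

\smallskip
\emph{Case 1: $V_*=A(\rho)^2$.} With $\sgn0=0$, define
$$G_t:=\rho+\sum_{j=1}^h(r_{j-1}-r_j)\,g_{j,t},\qquad g_{j,t}:=\sgn(\xi_{t-j+1}+\cdots+\xi_t).$$
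We have $\EE_{t-k}g_{j,t}=0$ for $j\le k$. Therefore $|\EE_{t-k}G_t|\le r_{\min(k,h)}$, which gives~\eqref{G1}, and $\EE W=0$.

Since $N=j$ on $[r_j,r_{j-1})$,
$$A(\rho)=\sum_{j=1}^h(r_{j-1}-r_j)\sqrt j .$$
The variables $g_{j,t}$ and $g_{j,t'}$ are independent when $|t-t'|\ge j$. Thus $\norm{\sum_{t<n}g_{j,t}}_2\le\sqrt{2nj}$, and so $\norm{W}_2\le a$.

Let $T:=\sum_i\xi_i$. A sum of $j$ signs has second moment $j$ and fourth moment at most $3j^2$. This gives $\norm{T}_4\le b:=2\sqrt n$. By H\"older's inequality it also gives
$$\EE(g_{j,t}T)=\EE|\xi_1+\cdots+\xi_j|\ge\sqrt{j/3}\,.$$
Hence $\EE(WT)\ge nA(\rho)/\sqrt3\ge ab/6$, and Lemma~\ref{PZ} applies.

\smallskip
\emph{Case 2: $V_*=\rho B_*$.} For $0\le j\le h$ let $s_j:=\min(r_j,2\rho)\in[\rho,2\rho]$. Then $s_h=\rho$ and, by~\eqref{series},
$$B_*=\sum_{k<h}(s_k-\rho)=\sum_{j=1}^hj\,(s_{j-1}-s_j).$$
Let $\zeta_{j,i}\in\{0,1\}$ have mean $q_j:=(s_j/s_{j-1})^{1/j}$ and define
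$$G_t:=s_0\prod_{j=1}^h\ \prod_{t-j<i\le t}\zeta_{j,i}.$$
Then $\EE G_t=\rho$, so $\EE W=0$. Discarding the factors with $j>k$ gives
$$0\le\EE_{t-k}G_t\le s_{\min(k,h)},$$
which proves~\eqref{G1}. As $G_0\ge0$, it also gives ${\rm Cov}(G_0,G_k)\le\rho\,(s_{\min(k,h)}-\rho)$ for $k\ge0$. Hence $\norm{W}_2^2\le2n\rho B_*=a^2$.

Let
$$T:=\sum_{j=1}^h\sum_ij\,(\zeta_{j,i}-q_j),\qquad\Lambda:=\sum_{j=1}^hj^2(1-q_j).$$
For $0<q\le1$ we have $1-q^j\le j(1-q)\le q^{-j}(1-q^j)$. Thus $j(1-q_j)$ lies between $(s_{j-1}-s_j)/(2\rho)$ and $(s_{j-1}-s_j)/\rho$, and
$$B_*/(2\rho)\le\Lambda\le B_*/\rho .$$
In particular $\EE T^2\le v:=2nB_*/\rho$. The summands of $T$ are independent, centered and bounded by $h$. By~\eqref{h small} and~\eqref{V large},
$$h^2\le\ell^2\delta^2/\rho^2\le\ell B_*/\rho\le v .$$
Therefore $\EE T^4\le3v^2+h^2v\le4v^2$, that is, $\norm{T}_4\le b:=2\sqrt{nB_*/\rho}$.

Finally, $\EE\big(G_t(\zeta_{j,i}-q_j)\big)$ equals $\rho(1-q_j)$ if $t-j<i\le t$ and vanishes otherwise. So $\EE(WT)=n\rho\Lambda\ge nB_*/2\ge ab/6$, and Lemma~\ref{PZ} applies.
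\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Write $I=I_r(\ep)$. If $I>10^{-5}$, take $X_t=r_0\xi_t$. The probability in question is then at least $2^{-n}\ge e^{-10^5In}$.

Otherwise let $\ell_0:=\lfloor10^{-5}/I\rfloor\ge10^{-5}/(2I)$. For $n\ge\ell_0$, Proposition~\ref{construction} with $\ell=\ell_0$ gives the lower bound $e^{-32\cdot10^5In}$, with one observable for all such $n$. For $n<\ell_0$, the same proposition with $\ell=n$ gives $e^{-16}$. Thus $C=10^7$ works.
\end{proof}

\begin{remark}
For power rates, a single observable is extremal for all small $\ep$. Take $X_t=\sum_{j\ge1}(r_{j-1}-r_j)g_{j,t}$, which satisfies~\eqref{admissible}. Given $\ell\ge2$, the moment computations of Case 1 apply to the terms with $j<\ell$. The contribution of the other terms is symmetric and non-decreasing in the $\xi_i$. Harris' inequality then gives
$$\Pp_\nu\Big\{\frac1nS_n\varphi>\frac{A(r_{\ell-1})}{144\sqrt\ell}\Big\}\ge\frac12e^{-10n/\ell}\qquad\text{for }n\ge\ell .$$
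In the three cases of Proposition~\ref{examples}(2), this deviation size is of order $\ell^{-1/2}$, $\ell^{-1/2}\log\ell$ and $\ell^{-p}$. It therefore exceeds $\ep$ for some $\ell\asymp1/I_r(\ep)$.
\end{remark}

\section{Random torus translations}\label{sec torus}

In this section all constants, including those implicit in $\lesssim$, depend only on $d,\alpha,\gamma,\tau$. We write $\Pp=\mu^\Z\times m$ and $\Qop g(\theta)=\int g(\theta+x)\,d\mu(x)$. For $t\in\Z$, let $\theta_t$ be the torus coordinate of $f^t(\om,\theta)$.

Call a function $u$ on $\T^d$ \emph{regular} if $u=\sum_{j\ge1}u_j$, where $u_j$ is a real trigonometric polynomial with frequencies in $\{0<|k|<2^j\}$, and
\begin{equation}\label{regular}
\norm{u_j}_\infty\lesssim2^{-j\alpha},\qquad\text{and also}\quad\sum_j4^j\norm{u_j}_2^2\lesssim1\ \text{ if }\alpha=1 .
\end{equation}
We first prove the LDT estimate for regular functions and then reduce general observables to them.

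\subsection{Observables on the torus}
In the three cases defining $J$, let $w(D)$ be $\sqrt D$, $\sqrt{D\log(e/D)}$ and $D^{\alpha/\tau}$ respectively, with $w(0)=0$. On $(0,1]$ the function $w$ increases and $w(D)/D$ decreases.

The next lemma is an inequality of transportation-information type. Deducing deviation bounds from such inequalities is a known method, see~\cite{GLWY}.

\begin{lemma}\label{information}
Let $\mu\in{\rm DC}(\gamma,\tau)$ and let $u$ be regular. If $g\in L^2(m)$ is real, $\norm g_2=1$ and $D:=1-\norm{\Qop g}_2^2$, then $|\int ug^2\,dm|\le C_1w(D)$.
\end{lemma}

\begin{proof}
With $e_k(x)=e^{2\pi i\langle k,x\rangle}$, put
$$\psi(k):=1-|\hat\mu(k)|^2=\frac12\iint|e_k(x)-e_k(y)|^2\,d\mu(x)\,d\mu(y).$$
Then $D=\sum_k\psi(k)|\hat g(k)|^2$. The function $\sqrt\psi$ is even and subadditive, and $\psi(k)\ge\gamma|k|^{-\tau}$ for $k\ne0$.

Let $\kappa_j:=\frac\gamma42^{-(j+1)\tau}$ and $E_j:=\{k\colon\psi(k)<\kappa_j\}$. Distinct $k,k'\in E_j$ satisfy $\psi(k-k')<4\kappa_j$, and hence $|k-k'|>2^{j+1}$. Write $g=a_j+b_j$, where $\hat a_j$ is the restriction of $\hat g$ to $E_j$. Both functions are real, and $a_j^2$ has no frequency with $0<|k|\le2^{j+1}$. Therefore $\int u_ja_j^2\,dm=0$ and $\norm{u_ja_j}_2=\norm{u_j}_2\norm{a_j}_2$. It follows that
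\begin{equation}\label{one scale}
\Big|\int u_jg^2\,dm\Big|\le2\norm{u_j}_2\norm{b_j}_2+\norm{u_j}_\infty\norm{b_j}_2^2 .
\end{equation}
Moreover $\norm{b_j}_2\le1$ and
$$\sum_j\kappa_j\norm{b_j}_2^2=\sum_k|\hat g(k)|^2\sum_{j\colon\kappa_j\le\psi(k)}\kappa_j\lesssim D .$$

If $D=0$, all $b_j$ vanish and we are done. Otherwise let $j_0\ge0$ be the largest integer with $2^{j_0\tau}D\le1$. We sum~\eqref{one scale} over $j$. The indices $j>j_0$ contribute $\lesssim2^{-j_0\alpha}\lesssim D^{\alpha/\tau}$. For $j\le j_0$, the second terms contribute
$$\lesssim D\max_{0\le j\le j_0}2^{j(\tau-\alpha)}\le\max(D,D^{\alpha/\tau}).$$
Both bounds are $\lesssim w(D)$. By the Cauchy--Schwarz inequality, the first terms with $j\le j_0$ contribute
$$\lesssim\sqrt D\,\Big(\sum_{j\le j_0}2^{j\tau}\norm{u_j}_2^2\Big)^{1/2}.$$
By~\eqref{regular}, the last sum is $\lesssim1$, $\lesssim j_0$ and $\lesssim2^{j_0(\tau-2\alpha)}$ in the three cases. So this contribution is also $\lesssim w(D)$.
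\end{proof}

\begin{proposition}\label{regular ldt}
Let $\mu\in{\rm DC}(\gamma,\tau)$ and let $u$ be regular. Then for $0<\ep\le1/2$ and $n\ge1$,
$$\Pp\{|S_nu|>n\ep/3\}\le2e^{-cJ(\ep)n}.$$
\end{proposition}

\begin{proof}
For $\la>0$ consider the operator $Tv:=\Qop(e^{\la u}v)$ on real $L^2(m)$. By stationarity, $\EE e^{\la S_nu}=\int T^n1\,dm\le\norm T^n$.

Every function is a multiple of some $e^{-\la u}g$ with $\norm g_2=1$. With $D$ as in Lemma~\ref{information}, we have $\norm{T(e^{-\la u}g)}_2^2=1-D\le e^{-D}$. Jensen's inequality gives $\norm{e^{-\la u}g}_2^2\ge\exp(-2\la\int ug^2dm)$. Hence
$$\log\norm T\le\sup_{0\le D\le1}\big(\la C_1w(D)-D/2\big).$$
For $0<h\le1$ we have $w(D)\le w(h)(1+D/h)$. The choice $\la=h/(2C_1w(h))$ therefore gives $\log\norm T\le h/2$, and
$$\Pp\{S_nu>2C_1w(h)n\}\le e^{-hn/2}.$$
The same holds for $-u$. If $h=2cJ(\ep)$ with $c$ small, then $2C_1w(h)\le\ep/3$.
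\end{proof}

\subsection{Observables depending on the past and the future}
The holonomy reduction in~\cite{CDK} halves the H\"older exponent. We avoid this loss by reducing each frequency band separately.

\begin{proposition}\label{reduction}
If $\norm\varphi_\alpha\le1$, there is a regular $u$ such that for all $n\ge1$,
$$S_n\varphi-n\int\varphi\,d\Pp=S_nu+R_n+R_n',$$
where $R_n$ is $C_2\sqrt n$-subgaussian and $|R_n'|\le C_2$.
\end{proposition}

\begin{proof}
Fix a smooth even function $\chi\colon\R^d\to[0,1]$ with $\chi(y)=1$ for $|y|\le1/2$ and $\chi(y)=0$ for $|y|\ge1$. For $j\ge0$ let $P_j$ be the Fourier multiplier $\chi(2^{-j}k)$ in the variable $\theta$. It is the convolution with a rescaled Schwartz function of integral one. So the $P_j$ are uniformly bounded on $L^\infty$, and $\norm{\varphi-P_j\varphi}_\infty\lesssim2^{-j\alpha}$.

Let $\Delta_0:=P_0$, which is the average in $\theta$. For $j\ge1$ let $\Delta_j:=P_j-P_{j-1}$, whose multiplier is supported in $2^{j-2}<|k|<2^j$. Then $\norm{\Delta_j\varphi}_\infty\lesssim2^{-j\alpha}$. If $\alpha=1$, Parseval's identity gives
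\begin{equation}\label{parseval}
\sum_{j\ge1}4^j\norm{\Delta_j\varphi}_{L^2(\Pp)}^2\lesssim\norm{\nabla_\theta\varphi}_{L^2(\Pp)}^2\lesssim1 .
\end{equation}

Let $\Pi_l$ denote integration over the $\om_i$ with $|i|>l$. It commutes with $\Delta_j$, and $\norm{\varphi-\Pi_l\varphi}_\infty\le2^{-l\alpha}$. For $j\ge0$ define
$$\varphi_{j,2j}:=\Delta_j\Pi_{2j}\varphi,\qquad\varphi_{j,l}:=\Delta_j(\Pi_l-\Pi_{l-1})\varphi\quad\text{for }l>2j .$$
Their uniform norms are $\lesssim2^{-j\alpha}$ and $\lesssim2^{-l\alpha}$ respectively. Thus
\begin{equation}\label{summable}
\varphi=\sum_{j\ge0}\sum_{l\ge2j}\varphi_{j,l},\qquad\sum_{j\ge0}\sum_{l\ge2j}(l+1)\norm{\varphi_{j,l}}_\infty\lesssim1 .
\end{equation}

Put $u_{j,l}(\theta):=\int\varphi_{j,l}(f^l(\om,\theta))\,d\mu^\Z(\om)$ and $u_j:=\sum_{l\ge2j}u_{j,l}$. Then $u_0$ is the constant $\int\varphi\,d\Pp$. For $j\ge1$ the frequencies of $u_j$ lie in $0<|k|<2^j$, because $f^l$ acts on $\theta$ by a translation. Also,
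$$\norm{u_j}_\infty\lesssim2^{-j\alpha},\qquad\norm{u_j}_2\lesssim\norm{\Delta_j\varphi}_{L^2(\Pp)}+4^{-j\alpha}.$$
Together with~\eqref{parseval}, this shows that $u:=\sum_{j\ge1}u_j$ is regular.

Let $\F_t$ be generated by $\theta_t$ and $\{\om_i\}_{i<t}$. These $\sigma$-algebras increase with $t$. Since $\theta_t$ is independent of $\om$, the sequence $\{\om_i\}_{i\ge t}$ is independent of $\F_t$. The function $\varphi_{j,l}\circ f^t$ depends only on $\theta_{t-l}$ and $\om_{t-l},\ldots,\om_{t+l}$. So it is $\F_{t+l+1}$-measurable, and
$$\EE(\varphi_{j,l}\circ f^t\mid\F_{t-l})=u_{j,l}(\theta_{t-l}).$$
By Lemma~\ref{blocks}, the sum $\sum_{t<n}\big(\varphi_{j,l}\circ f^t-u_{j,l}(\theta_{t-l})\big)$ is $\norm{\varphi_{j,l}}_\infty\sqrt{(2l+1)n}$-subgaussian. Replacing $\theta_{t-l}$ by $\theta_t$ changes this sum by at most $2l\norm{\varphi_{j,l}}_\infty$. Summing over $j$ and $l$ and using~\eqref{summable} completes the proof.
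\end{proof}

\begin{proof}[Proof of Theorem~\ref{torus}(1)]
Note that $J(\ep)\lesssim\ep^2$. If $n\ep\le3C_2$, the bound is trivial for $C$ large. Otherwise a deviation forces $|S_nu|>n\ep/3$ or $|R_n|>n\ep/3$. The first event is controlled by Proposition~\ref{regular ldt}. The second has probability at most $2\exp(-\ep^2n/(18C_2^2))$.

Now fix $\theta$. A deviation of size $\ep$ at $(\om,\theta)$ implies one of size $\ep/2$ at every $(\om,\theta')$ with $|\theta-\theta'|^\alpha\le\ep/2$. These $\theta'$ form a set of measure $\gtrsim\ep^{d/\alpha}$. Since $J(\ep/2)\gtrsim J(\ep)$, the second claim follows from the first.
\end{proof}

\subsection{Optimality}
We use the change of measure from the Donsker--Varadhan lower bound~\cite{DV}.

\begin{proof}[Proof of Theorem~\ref{torus}(2)]
Let $m_j$ be the uniform measure on $2^{-j}\Z^d/\Z^d$ and let
$$\mu:=\sum_{j\ge1}\big(2^{-(j-1)\tau}-2^{-j\tau}\big)\,m_j .$$
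If $k\ne0$ and $j$ is the largest integer with $k\in2^j\Z^d$, then $\hat\mu(k)=1-2^{-j\tau}\le1-|k|^{-\tau}$. So $\mu\in{\rm DC}(\gamma,\tau)$. The functions $\phi_j(\theta):=\cos(2\pi2^j\theta^{(1)})$, $j\ge0$, where $\theta^{(1)}$ is the first coordinate, satisfy $\Qop\phi_j=(1-2^{-j\tau})\phi_j$.

Let $\varphi$ and $v$ be finite linear combinations of the $\phi_j$ with non-negative coefficients. Assume that $\norm v_\infty\le1/2$ and $\langle\varphi,v\rangle\ge3\ep/2$, with the inner product of $L^2(m)$. We claim that
\begin{equation}\label{tilt}
\liminf_{n\to\infty}\frac1n\log\Pp\{S_n\varphi>n\ep\}\ge-\langle v,v-\Qop v\rangle .
\end{equation}

Put $g:=1+v$, so that $1\le\langle g,\Qop g\rangle\le5/4$. Let $K$ be the kernel of the chain $\{\theta_t\}$ and define
$$d\tilde K_\theta:=\frac{g}{\Qop g(\theta)}\,dK_\theta,\qquad d\tilde m:=\frac{g\,\Qop g}{\langle g,\Qop g\rangle}\,dm .$$
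As $\mu$ is symmetric, $\tilde m$ is $\tilde K$-stationary. Both densities are positive, so $(\tilde K,\tilde m)$ and $(K,m)$ have the same invariant sets. These are trivial because $\hat\mu(k)\ne1$ for $k\ne0$. Hence the new stationary chain is ergodic.

All Fourier coefficients of $\varphi$, $v$ and $\Qop v$ are non-negative, so
$$\int\varphi\,d\tilde m\ge\tfrac45\langle\varphi,v\rangle>\ep .$$
By the ergodic theorem, the event $\{S_n\varphi>n\ep\}$ has probability tending to one for the new chain. The density of the new law of $(\theta_0,\ldots,\theta_n)$ with respect to the old one is
$$\frac{d\tilde m}{dm}(\theta_0)\prod_{t<n}\frac{g(\theta_{t+1})}{\Qop g(\theta_t)} .$$
Almost surely for the new chain, this equals $e^{nH+o(n)}$, where
$$H:=\int\log\frac g{\Qop g}\,d\tilde m\le\int\Big(\frac g{\Qop g}-1\Big)d\tilde m\le\langle v,v-\Qop v\rangle .$$
This proves~\eqref{tilt}.

Fix a small constant $a>0$. In the three cases defining $J$, we choose respectively:
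\begin{itemize}
\item $\varphi=a\phi_0$ and $v=(3\ep/a)\phi_0$;
\item $\varphi=a\sum_{j=0}^{L-1}2^{-j\alpha}\phi_j$ and $v=\frac{3\ep}{aL}\sum_{j=0}^{L-1}2^{j\alpha}\phi_j$, with $L=\lfloor\log_2(1/\ep)\rfloor$;
\item $\varphi=a2^{-j\alpha}\phi_j$ and $v=\phi_j/2$, where $j$ is the largest integer with $a2^{-j\alpha}\ge6\ep$.
\end{itemize}
In each case $\norm\varphi_\alpha\le1$ if $a$ is small. In the second case this uses the bound $\sum_{j\ge0}2^{-j\alpha}\min(1,2^jy)\lesssim y^\alpha$, which holds because $\alpha<1$. In each case $\langle\varphi,v\rangle\ge3\ep/2$, and $\norm v_\infty\le1/2$ for small $\ep$. The values of $\langle v,v-\Qop v\rangle$ are
$$\frac{9\ep^2}{2a^2},\qquad\frac{9\ep^2}{2a^2L},\qquad\frac{2^{-j\tau}}8 .$$
Each is $\lesssim J(\ep)$, so~\eqref{tilt} completes the proof.
\end{proof}

\end{document}
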